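\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Var}{Var}
\def\mcA{\mathcal{A}}
\def\mcC{\mathcal{C}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcR{\mathcal{R}}
\def\msG{\mathscr{G}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Dirichlet forms on polygon carpets via discrete modulus]{Self-similar Dirichlet forms on polygon carpets via discrete modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80, 31E05}
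\keywords{polygon carpets, Dirichlet forms, discrete modulus, self-similar sets}

\begin{abstract}
We give a short proof of the theorem of Cao, Qiu and Wang that self-similar Dirichlet forms exist on perfect polygon carpets, and on hollow bordered polygon carpets satisfying a corner condition. The proof estimates moduli of curve families instead of gluing functions, and it obtains the form from one explicit limit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the construction of Dirichlet forms on polygon carpets. These are self-similar subsets of a regular polygon that share its symmetries, the basic example being the Sierpi\'nski carpet (SC). The diffusion on SC is due to Barlow and Bass \cite{BB}. Kusuoka and Zhou \cite{KZ} obtained a self-similar form from graph energies, taking one key estimate from the probabilistic argument of \cite{BB}. Cao and Qiu \cite{CQ1} proved that estimate analytically, for square carpets whose cells need not sit on a grid. They also showed \cite{CQ2} that a form of the expected kind may fail to exist when the contraction ratios differ.

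Cao, Qiu and Wang then established the following result \cite[Theorem 1]{CQW}. The two classes of carpets are defined in Section \ref{sec2}, and conditions \textbf{(H)} and \textbf{(C)} in Section \ref{sec6}.

\begin{thm}\label{th1}
Let $K$ be a polygon carpet generated by similarities $\{\Psi_i\}_{i\in S}$ with ratios $\{\rho_i\}_{i\in S}$, and let $\mu$ be its normalized Hausdorff measure. Suppose that

(1) $K$ is perfect, or

(2) $K$ is bordered and satisfies \textbf{(H)} and \textbf{(C)}.

\noindent Then there are $\theta,C>0$ and a strongly local regular Dirichlet form $(\mcE,\mcF)$ on $L^2(K,\mu)$ such that
\[\mcF=\{f\in C(K): f\circ\Psi_i\in\mcF\text{ for all }i\in S\}\]
and, for all $f\in\mcF$ and $x,y\in K$,
\[\mcE(f)=\sum_{i\in S}\rho_i^{-\theta}\mcE(f\circ\Psi_i),\qquad |f(x)-f(y)|^2\le C\mcE(f)|x-y|^\theta.\]
\end{thm}

Several other analytic constructions are now available. Kigami's theory of conductive homogeneity \cite{K2} has been applied to locally symmetric polygon-based sets by Kigami and Ota \cite{KO}. Discrete modulus is used on SC and related spaces in \cite{MS,AE}, and Murugan \cite{M} treats all generalized Sierpi\'nski carpets. Closest in aim to this paper is the short construction of Cao, Qiu and Wang \cite{CQW2} for pillow-type carpets, which are built on a square grid. The carpet estimates in these works use neighbouring cells that are mirror images of each other. In case (2) neighbours may have incommensurable sizes, and we know of no proof other than that of \cite{CQW}.

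The hardest step of that proof is the ``building brick'' construction of functions with linear boundary values, which is needed to glue functions across such neighbours. We work instead with weights on cells, which can be added without matching any boundary values. The argument has three parts.

First, everything is reduced to one inequality \textbf{(B)} between two moduli. Given \textbf{(B)}, the form is a logarithmic average over scales of sums of variances on cells, see \eqref{eqE}. Self-similarity, locality and the Markov property can be read off from this formula. The Poincar\'e constants of \cite{KZ}, partitions of unity and $\Gamma$-convergence are not needed.

Second, a compactness argument bounds the modulus of the family of \emph{rings}, the symmetric continua that touch the boundary. On a perfect carpet every long curve folds to a ring, and \textbf{(B)} follows.

Third, on a bordered carpet a long curve either produces a ring or returns to the cell boundaries in small steps. Curves of the second kind contribute only a small multiple of the quantity being estimated, and this term is absorbed. The resulting inequality \eqref{eqrec} replaces the building bricks.

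We use no result of \cite{CQW}, but we borrow three ideas from it: rings, the chain of shrinking rings that leads to a corner, and the strict series inequality in Lemma \ref{lem71}. They appear there in Proposition 4.5, Section 6 and Lemma 7.2. The plan of comparing two scaling constants, and the use of averaging to get self-similarity, come from \cite{KZ}. Pointwise limits of weakly monotone energies are used in \cite{KS}. Our handling of modulus follows Bourdon and Kleiner \cite{BK}. Lemma \ref{lemsub} is their submultiplicativity argument, and Section \ref{sec5} adapts their folding of curves on SC, a relative of the reflection argument of \cite{BB}. They also estimate separately the curves that stay near a lower-dimensional subset. A contracting recursion, for a different quantity, appears in \cite{M}.

The paper is organized as follows. Section \ref{sec2} contains the definitions and elementary geometry. Section \ref{sec3} derives Theorem \ref{th1} from \textbf{(B)}, and Section \ref{sec4} gives the estimate for rings. We verify \textbf{(B)} for perfect carpets in Section \ref{sec5}, and for bordered carpets in Sections \ref{sec6} and \ref{sec7}.

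The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on the maps $\Psi_i$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Any further dependence of a constant is displayed.

\section{Geometry of polygon carpets}\label{sec2}

Let $\mcA$ be a closed regular $N_0$-gon with centre $o$, scaled to have diameter $1$. Its vertices are $q_k$, with indices modulo $N_0$, and $m_k$ is the midpoint of the side $L_k=[q_k,q_{k+1}]$. Sides are closed, so a vertex lies on two of them. We call $[o,q_k]$ a \emph{vertex spoke} and $[o,m_k]$ a \emph{side spoke}. Let $\msG$ be the symmetry group of $\mcA$, and put $\msG X=\bigcup_{\Gamma\in\msG}\Gamma X$. The triangle $\Delta=oq_1m_1$ is a fundamental domain for $\msG$.

Let $\Psi_i(x)=\pm\rho_ix+c_i$, $i\in S$, map $\mcA$ into itself, where $0<\rho_i<1$ and $N_0\le\#S<\infty$. Let $K=\bigcup_i\Psi_iK$ be the attractor, and $\rho_*=\min_i\rho_i$. For a word $w=w_1\cdots w_n$ of length $|w|=n\ge0$, put
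\[\Psi_w=\Psi_{w_1}\circ\cdots\circ\Psi_{w_n},\quad \rho_w=\rho_{w_1}\cdots\rho_{w_n},\quad K_w=\Psi_wK,\quad \mcA_w=\Psi_w\mcA.\]
We call $K_w$ a \emph{cell}, and $\mcA_w$ a \emph{polygon}, of level $n$.

\begin{definition}\label{def21}
$K$ is a \emph{polygon carpet} if it is connected and the polygons $\mcA_i$, $i\in S$, have disjoint interiors, do not cover $\mcA$, and are permuted by $\msG$.

It is \emph{perfect} if any two distinct $\mcA_i$ that intersect do so in a common side or a common vertex, and any two are linked by a chain in which consecutive polygons share a side. All ratios are then equal.

It is \emph{bordered} if $\partial\mcA\subset\bigcup_i\mcA_i$.
\end{definition}

\noindent\textbf{Remark.} In \cite{CQW} the symmetry condition is written for the union of the $\mcA_i$. It is used there in the form above, since Section 4.1 of that paper lets $\msG$ act on the cells.\smallskip

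By induction, each $\Gamma\Psi_w$ with $\Gamma\in\msG$ equals some $\Psi_{w'}\Gamma'$ with $|w'|=|w|$ and $\Gamma'\in\msG$. In particular $\msG K=K$. In a bordered carpet each $L_k$ is tiled by sides of polygons of level $1$, hence of any given level. It follows that $\partial\mcA\subset K$ and $K\cap\mcA_w=K_w$ in that case.\smallskip

\noindent\textbf{Basic notation.} For $t>0$, let $\Lambda_t$ be the set of words $w$ such that $\rho_w\le t$ and no proper prefix of $w$ has this property. Thus $\Lambda_t=\{\emptyset\}$ for $t\ge1$, and $\rho_*t<\rho_w\le t$ for $w\in\Lambda_t$ when $t\le 1$. We have
\begin{equation}\label{eqsplit}
\Lambda_t=\bigsqcup_{w\in\Lambda_s}w\Lambda_{t/\rho_w}\quad(t\le s),\qquad \Lambda_t=\bigsqcup_{i\in S}i\Lambda_{t/\rho_i}\quad(t<1).
\end{equation}
From now on the letters $s,t$ denote numbers in $(0,1]$.

The Hausdorff dimension $d$ of $K$ solves $\sum_i\rho_i^d=1$, and $\mu(K_w)=\rho_w^d$. Hence $\#\Lambda_t\lesssim t^{-d}$. Comparing areas gives $d<2$, and also the following packing bound.\smallskip

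\noindent\textbf{(P).} A set of diameter at most $at$ meets at most $C(a)$ polygons $\mcA_w$ with $w\in\Lambda_t$.\smallskip

\noindent\textbf{Basic facts from topology.} A \emph{curve} is a continuous path in $K$, often identified with its image. It contains a simple arc joining any two of its points. A \emph{continuum} is a non-empty compact connected set. We use four standard facts.

(T1). A connected attractor of finitely many contractions is path connected \cite[Theorem 1.6.2]{K1}. So every cell is path connected.

(T2). The subcontinua of $K$ form a compact space in the Hausdorff metric \cite[Chapter IV]{N}.

(T3). If $F$ is a proper closed subset of a continuum $X$, then every component of $F$ meets the closure of $X\setminus F$ \cite[Chapter V]{N}.

(T4). If $a,b,a',b'$ lie on $\partial\mcA$ in this cyclic order, then a continuum in $\mcA$ containing $a,a'$ meets any continuum in $\mcA$ containing $b,b'$. This is a consequence of the Jordan curve theorem.

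\begin{lemma}\label{lemface}
In a perfect carpet, if two polygons of the same level intersect, their intersection is a face of both (a vertex, a side, or the whole polygon).
\end{lemma}
\begin{proof}
Consider $\mcA_{iw}$ and $\mcA_{jv}$ and use induction on the level, which settles the case $i=j$. If $\mcA_i\cap\mcA_j$ is a common vertex, this point is extreme in both smaller polygons. If it is a common side $I$, reflection in $I$ takes $\mcA_{jv}$ to some $\mcA_{iv'}$. Then $\mcA_{iw}\cap\mcA_{jv}=\mcA_{iw}\cap\mcA_{iv'}\cap I$. By induction this is a face of $\mcA_{iw}$ and of $\mcA_{iv'}$, and the reflection fixes it.
\end{proof}

\begin{lemma}\label{lemturn}
In a perfect or bordered carpet, any $x\neq y$ in $K$ are joined by a curve of diameter $\lesssim|x-y|$.
\end{lemma}
\begin{proof}
Let $K$ be perfect. If $|w|=|v|$ and $K_w\cap K_v\ne\emptyset$, then $\Psi_w^{-1}\Psi_v$ has the form $z\mapsto\pm z+c$, and by Lemma \ref{lemface} it takes some vertex of $\mcA$ to a vertex of $\mcA$. There are finitely many such maps. So two children $K_{wi},K_{vj}$ either intersect or are at distance $\gtrsim\rho_w$. Take nested cells shrinking to $x$ and to $y$, and let $K_w,K_v$ be the last pair of equal level that intersect. Then $|x-y|\gtrsim\rho_w$, and $K_w\cup K_v$ contains the required curve.

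Let $K$ be bordered. The set $\Sigma_1=\bigcup_i\partial\mcA_i\subset K$ is a connected finite union of segments, so any $a,b\in\Sigma_1$ are joined in it by a path of length $\lesssim|a-b|$. The set $H=\mcA\setminus\bigcup_i\mcA_i$ is open, $\partial H\subset\Sigma_1$, and $\mcA\setminus K=\bigcup_w\Psi_wH$. Each component $(a,b)$ of $[x,y]\setminus K$ therefore has both ends in one set $\Psi_w\Sigma_1$. Replace it by a path in that set of length $\lesssim|a-b|$. The result is a curve of length $\lesssim|x-y|$.
\end{proof}

\section{Self-similar forms from discrete modulus}\label{sec3}

In this section and the next, $K$ is any perfect or bordered carpet. For a bounded function $f$ on $K$, not necessarily continuous, put
\[\osc(f,X)=\sup_Xf-\inf_Xf,\qquad E_t(f)=\sum_{w\in\Lambda_t}\osc(f,K_w)^2.\]
A \emph{weight} at scale $t$ is a function $g:\Lambda_t\to[0,\infty)$. For $X\subset\mathbb R^2$ we write
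\[g[X]=\sum_{w\in\Lambda_t:\,K_w\cap X\ne\emptyset}g(w),\qquad \|g\|^2=\sum_{w\in\Lambda_t}g(w)^2.\]
Chaining through intersecting cells gives, for connected $X\subset K$,
\begin{equation}\label{eqchain}
\osc(f,X)\le g[X],\qquad\text{where }g(w)=\osc(f,K_w).
\end{equation}

\begin{definition}\label{def31}
(a). A weight $g$ is \emph{admissible} for a family $\mcC$ of continua in $K$ if $g[\gamma]\ge1$ for all $\gamma\in\mcC$. The \emph{modulus} $\Mod_t(\mcC)$ is the minimum of $\|g\|^2$ over admissible weights at scale $t$.

(b). Let $\Mod_t(x,y)$ be the modulus of the curves from $x$ to $y$, and
\[\delta(t)=\max_{x\ne y}\,\Mod_t(x,y)^{-1}.\]

(c). For $w\in\Lambda_s$, let $\mcC(w,s)$ be the family of curves of diameter $3s$ that meet $K_w$, and
\[M(t)=\sup\big\{\Mod_{st}(\mcC(w,s)): 0<s\le1,\ w\in\Lambda_s\big\}.\]
\end{definition}

Modulus is subadditive in the family, and the empty family has modulus $0$. For fixed $t$ it takes finitely many values, and $1\le\delta(t)\le\#\Lambda_t$. The cells of $\Lambda_s$ met by curves of $\mcC(w,s)$ are indexed by words in
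\[\Omega(w,s)=\{v\in\Lambda_s:\dist(K_v,K_w)\le3s\},\]
and $\#\Omega(w,s)\lesssim1$ by \textbf{(P)}.

\begin{lemma}\label{lemtransfer}
Let $\Phi_1,\dots,\Phi_k$ be similarities of the plane with ratios in $[a^{-1}s/t,\,as/t]$. Suppose that for every $\gamma\in\mcC$ the set $\bigcup_j\Phi_j^{-1}\gamma$ contains a member of $\mcC'$. Then $\Mod_s(\mcC)\le C(a,k)\Mod_t(\mcC')$. In particular, $\delta(s)\asymp\delta(t)$ when $s\asymp t$.
\end{lemma}
\begin{proof}
Let $g$ be admissible for $\mcC'$ at scale $t$, and put $g'(u)=\sum_jg[\Phi_j^{-1}K_u]$ for $u\in\Lambda_s$. Then $g'[\gamma]\ge\sum_jg[\Phi_j^{-1}\gamma]\ge1$ for $\gamma\in\mcC$. By \textbf{(P)}, each $g'(u)$ is a sum of boundedly many terms $g(v)$, and each $v$ occurs boundedly often. So $\|g'\|^2\le C(a,k)\|g\|^2$. For the last statement take $k=1$ and $\Phi_1=\mathrm{id}$.
\end{proof}

\begin{lemma}\label{lemsub}
If $\mcC$ consists of curves of diameter at least $3s$, then
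\[\Mod_{st}(\mcC)\lesssim\Mod_s(\mcC)\,M(t).\]
\end{lemma}
\begin{proof}
Let $g$ be admissible for $\mcC$ at scale $s$, and let $g_w$ be optimal for $\mcC(w,s)$ at scale $st$. A curve $\gamma\in\mcC$ that meets $K_w$ has a subcurve in $\mcC(w,s)$, so $g_w[\gamma]\ge1$. Hence $g'=\sum_wg(w)g_w$ is admissible for $\mcC$. Each $g_w$ is supported on descendants of $\Omega(w,s)$, so the supports have bounded overlap. Therefore $\|g'\|^2\lesssim\sum_wg(w)^2\|g_w\|^2\le\|g\|^2M(t)$.
\end{proof}

\begin{lemma}\label{lemfun}
Let $f$ be a bounded function on $K$.

(a). $\osc(f,K)^2\le\delta(t)E_t(f)$, and $E_s(f)\lesssim\delta(t)E_{st}(f)$.

(b). $|f(x)-f(y)|^2\lesssim E_s(f)$ whenever $|x-y|\le s$.

(c). $E_t(f\circ\Psi_w)\le C(w)E_t(f)$ for every word $w$.

(d). For $x\ne y$ there is $h:K\to[0,1]$ with $h(x)=0$, $h(y)=1$ and $E_t(h)\lesssim\Mod_t(x,y)$.
\end{lemma}
\begin{proof}
(a). By \eqref{eqchain}, $|f(x)-f(y)|^2\Mod_t(x,y)\le E_t(f)$. This is the first inequality. Apply it to $f\circ\Psi_w$ at the scale $st/\rho_w\asymp t$, and sum over $w\in\Lambda_s$ using \eqref{eqsplit}. (A scale larger than $1$ is the same as scale $1$.)

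(b). Apply \eqref{eqchain} and \textbf{(P)} to the curve of Lemma \ref{lemturn}.

(c). We have $E_t(f\circ\Psi_w)\le E_{\rho_wt}(f)$, and each word of $\Lambda_t$ has at most $C(w)$ descendants in $\Lambda_{\rho_wt}$.

(d). Let $g$ be optimal for $\Mod_t(x,y)$. Put $h(x)=0$, and $h(z)=\min\{1,\inf_\gamma g[\gamma]\}$ for $z\ne x$, where $\gamma$ runs over curves from $x$ to $z$. Appending a curve inside $K_w$ shows that $\osc(h,K_w)\le g[K_w]$. By \textbf{(P)}, $\sum_wg[K_w]^2\lesssim\|g\|^2$.
\end{proof}

Applying (d) to a pair that attains $\delta(t)$, we fix functions
\begin{equation}\label{eqht}
h_t:K\to[0,1],\qquad \osc(h_t,K)=1,\qquad E_t(h_t)\lesssim\delta(t)^{-1}.
\end{equation}

\begin{proposition}\label{propmult}
We have $M(t)\lesssim t^{2-d}$, $\delta(t)^{-1}\lesssim t^{2-d}$, and
\begin{equation}\label{eqmult}
\delta(st)\lesssim\delta(s)\delta(t),\qquad \delta(s)\lesssim M(t)\delta(st).
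\end{equation}
\end{proposition}
\begin{proof}
A curve of $\mcC(w,s)$ meets at least $3/t$ cells of $\Lambda_{st}$. So the weight equal to $t$ on the $\lesssim t^{-d}$ descendants of $\Omega(w,s)$ is admissible, which bounds $M(t)$. Similarly, the constant weight $t/|x-y|$ for one fixed pair $x\ne y$ bounds $\delta(t)^{-1}$.

Lemma \ref{lemfun}(a) gives $1\le\delta(s)E_s(h_{st})\lesssim\delta(s)\delta(t)/\delta(st)$.

Finally, let $x,y$ attain $\delta(s)$. If $|x-y|<3s$, then by Lemma \ref{lemturn} some curve from $x$ to $y$ meets boundedly many cells of $\Lambda_s$, so $\delta(s)\lesssim1$. Since $\delta(s)\to\infty$, there is $s_0>0$ such that this does not happen for $s\le s_0$. For these $s$, Lemma \ref{lemsub} gives
\[\delta(st)^{-1}\le\Mod_{st}(x,y)\lesssim\delta(s)^{-1}M(t).\]
For $s>s_0$ use $\delta(s)\asymp\delta(s_0)$ and $\delta(st)\asymp\delta(s_0t)$.
\end{proof}

\begin{corollary}\label{corcpt}
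Let $t_n\to0$, and let $f_n:K\to[0,1]$ satisfy $\delta(t_n)E_{t_n}(f_n)\le a$. Then a subsequence converges uniformly to some $f\in C(K)$, and $E_s(f)\lesssim aM(s)$ for all $s$. In particular, a subsequence of $(h_{t_n})$ converges uniformly to a non-constant continuous function.
\end{corollary}
\begin{proof}
For $s\ge t_n$, Lemma \ref{lemfun}(a) and \eqref{eqmult} give
\[E_s(f_n)\lesssim a\,\delta(t_n/s)/\delta(t_n)\lesssim aM(s).\]
By Lemma \ref{lemfun}(b), $|f_n(x)-f_n(y)|^2\lesssim a\max\{|x-y|,t_n\}^{2-d}$. Since $d<2$, a subsequence that converges on a countable dense set converges uniformly, and its limit is continuous. Each $E_s$ is continuous under uniform convergence.
\end{proof}

\subsection{Construction of the form under condition (B)}
The two inequalities in \eqref{eqmult} match if the following condition holds. It plays the role of the condition with the same name in \cite{CQW}.\smallskip

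\noindent\textbf{(B).} $\sup_{0<t\le1}M(t)\delta(t)<\infty$.

\begin{theorem}\label{thmB}
If \textbf{(B)} holds, then so does the conclusion of Theorem \ref{th1}.
\end{theorem}
\begin{proof}
By \eqref{eqmult} and \textbf{(B)}, $\delta(st)\asymp\delta(s)\delta(t)$. The function $\varphi(u)=\log\delta(e^{-u})$ is locally bounded on $[0,\infty)$, and for some $C$ the function $\varphi+C$ is subadditive while $\varphi-C$ is superadditive. Fekete's lemma gives $\theta$ with $|\varphi(u)-\theta u|\le C$. Thus $\delta(t)\asymp t^{-\theta}$ and $M(t)\lesssim t^\theta$, and $\theta\ge2-d>0$. Define
\[V(f)=\sup_{0<t\le1}t^{-\theta}E_t(f),\qquad \mcF=\{f\in C(K):V(f)<\infty\}.\]
By \eqref{eqsplit}, a continuous $f$ lies in $\mcF$ if and only if every $f\circ\Psi_i$ does. By Lemma \ref{lemfun}(a) and (b),
\begin{equation}\label{eqV}
V(f)\lesssim\liminf_{t\to0}t^{-\theta}E_t(f),\qquad |f(x)-f(y)|^2\lesssim V(f)|x-y|^\theta.
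\end{equation}

\noindent\textit{Claim 1. $\mcF$ is dense in $C(K)$, and complete in the norm $V^{1/2}+\|\cdot\|_{L^2(\mu)}$.}\smallskip

This norm dominates the uniform norm, and $V$ is lower semicontinuous under uniform convergence. This gives completeness. Since $\mcF$ is an algebra containing the constants, density follows from the Stone--Weierstrass theorem once $\mcF$ separates points. Let $x\ne y$ and $s=|x-y|/3$. By Lemma \ref{lemsub}, $\Mod_{st}(x,y)\lesssim t^\theta$, so $\delta(t)\Mod_t(x,y)$ is bounded as $t\to0$. Lemma \ref{lemfun}(d) and Corollary \ref{corcpt} now give $f\in\mcF$ with $f(x)=0$ and $f(y)=1$.\smallskip

Let $\Var$ denote variance with respect to $\mu$, and consider the quadratic forms
\[Q_t(f)=t^{-\theta}\sum_{w\in\Lambda_t}\Var(f\circ\Psi_w)\le V(f).\]

\noindent\textit{Claim 2. $V(f)\lesssim\liminf_{t\to0}Q_t(f)$ for $f\in\mcF$.}\smallskip

Let $w\in\Lambda_t$ and $F=f\circ\Psi_w$. Each $v\in\Lambda_{st/\rho_w}$ has $\mu(K_v)\ge(\rho_*s)^d$. For $x\in K_v$, comparison with the mean of $F$ on $K_v$ gives
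\[\Big|F(x)-\int F\,d\mu\Big|\le\osc(F,K_v)+\big((\rho_*s)^{-d}\Var F\big)^{1/2}.\]
Hence $\osc(F,K)^2\le8E_{st/\rho_w}(F)+8(\rho_*s)^{-d}\Var F$. Summing over $w$, we obtain
\[t^{-\theta}E_t(f)\le8s^\theta V(f)+8(\rho_*s)^{-d}Q_t(f).\]
Insert this in \eqref{eqV}, and fix $s$ so small that the first term on the right is absorbed. This proves the claim.\smallskip

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and define
\begin{equation}\label{eqE}
\mcE(f)=\lim_{n\to\mathcal U}\frac1n\int_0^nQ_{e^{-u}}(f)\,du,\qquad f\in\mcF.
\end{equation}
This is a quadratic form, and $\mcE\asymp V$ by Claim 2. So it is closed and regular by Claim 1, and it satisfies the H\"older estimate by \eqref{eqV}. Normal contractions do not increase variances, so $\mcE$ is Markovian. If $f'$ is constant near the support of $f$, then $Q_t(f,f')=0$ for small $t$, so $\mcE$ is strongly local. Finally, \eqref{eqsplit} gives
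\[Q_t(f)=\sum_{i\in S}\rho_i^{-\theta}Q_{t/\rho_i}(f\circ\Psi_i),\qquad t\le\rho_*.\]
The integrand in \eqref{eqE} is bounded, so translating $u$ does not change the limit. Hence $\mcE(f)=\sum_i\rho_i^{-\theta}\mcE(f\circ\Psi_i)$.
\end{proof}

\section{A modulus estimate for rings}\label{sec4}

It remains to verify \textbf{(B)}. In both cases we compare $\mcC(w,s)$ with one fixed family.

\begin{definition}
A \emph{ring} is a $\msG$-invariant continuum in $K$ that meets $\partial\mcA$. The family of rings is denoted by $\mcR$. A \emph{crossing} is a continuum in $K$ that meets $\partial\mcA$, a vertex spoke and a side spoke.
\end{definition}

\begin{lemma}\label{lemring}
If $\gamma$ is a crossing, then $\msG\gamma$ is a ring, and $\gamma$ meets every ring.
\end{lemma}
\begin{proof}
Let $\gamma'$ be the image of $\gamma$ under the continuous quotient map $\mcA\to\Delta$. It meets $[o,q_1]$ and $[o,m_1]$, and the reflections in these two spokes generate $\msG$. So $\msG\gamma=\msG\gamma'$ is connected, and it is a ring.

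Let $Z$ be a ring. Pick $a\in Z\cap L_1$ and $b\in\msG\gamma\cap L_1$, and rotate them to $a',b'\in L_2$. Either the pairs $\{a,a'\}$ and $\{b,b'\}$ share a point, or they interlace and (T4) applies. So $Z$ meets $\msG\gamma$, and by invariance it meets $\gamma$.
\end{proof}

The estimate for $\mcR$ needs only a qualitative property of the carpet.\smallskip

\noindent\textbf{(R).} If $Z$ is a ring and $h\in C(K)$ is constant on each set $\Psi_wZ$, then $h$ is constant.

\begin{proposition}\label{propring}
If \textbf{(R)} holds, then $\Mod_t(\mcR)\lesssim\delta(t)^{-1}$.
\end{proposition}
\begin{proof}
Suppose that $\delta(t_n)\Mod_{t_n}(\mcR)\to\infty$. Both factors are at most $\#\Lambda_{t_n}$, so $t_n\to0$. By Corollary \ref{corcpt} we may assume that $h_{t_n}\to h$ uniformly, with $h$ continuous and non-constant.

The space $\mcR$ is compact by (T2). By \textbf{(R)}, the continuous functions $Z\mapsto\osc(h,\Psi_wZ)$ have no common zero on it. So there are a finite set of words $W$ and $c>0$ such that $\max_{w\in W}\osc(h,\Psi_wZ)\ge2c$ for every ring $Z$. For large $n$ the same holds for $h_{t_n}$, with $c$ in place of $2c$. By \eqref{eqchain}, the weight
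\[g(v)=c^{-1}\max_{w\in W}\osc(h_{t_n}\circ\Psi_w,K_v),\qquad v\in\Lambda_{t_n},\]
is then admissible for $\mcR$. By Lemma \ref{lemfun}(c) and \eqref{eqht}, $\|g\|^2\le C(c,W)/\delta(t_n)$. This is a contradiction.
\end{proof}

\section{Condition \textbf{(B)} in the perfect case}\label{sec5}

\begin{lemma}\label{lem51}
A perfect carpet satisfies \textbf{(R)}.
\end{lemma}
\begin{proof}
We first check that some $\mcA_i$ has a side in $\partial\mcA$. Since $K$ is connected, two cells of level $1$ meet, necessarily on the boundaries of their polygons. So $K\cap\partial\mcA\ne\emptyset$. If $K$ contains a vertex of $\mcA$, take an $\mcA_i$ containing it. Otherwise take $x\in K_i\cap\partial\mcA$. It is not a vertex of $\mcA_i$, so the side of $\mcA_i$ through $x$ lies in $\partial\mcA$.

Let $Z$ be a ring. If $\mcA_i$ and $\mcA_j$ share a side, then $\Psi_iZ$ meets that side and $\Psi_jZ$ is its mirror image, so the two sets intersect. Thus $\bigcup_i\Psi_iZ$ is connected. It is $\msG$-invariant, and it meets $\partial\mcA$ by the first paragraph, so it is a ring. By induction $Z_n=\bigcup_{|w|=n}\Psi_wZ$ is a ring. A function $h$ as in \textbf{(R)} takes finitely many values on $Z_n$, hence only one. Since $Z_n$ meets every cell of level $n$, letting $n\to\infty$ shows that $h$ is constant.
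\end{proof}

\begin{theorem}\label{thmperfect}
A perfect carpet satisfies \textbf{(B)}.
\end{theorem}
\begin{proof}
Fix $s$ and $w\in\Lambda_s$. All words of $\Lambda_s$ have the same length. By Lemma \ref{lemface}, the triangles $\Psi_v\Gamma\Delta$, with $v\in\Lambda_s$ and $\Gamma\in\msG$, form a simplicial complex: the barycentric subdivision of the polygons. On these triangles the affine maps $(\Psi_v\Gamma)^{-1}$ send centres to $o$, midpoints of sides to $m_1$, and vertices of polygons to $q_1$. So they agree on common faces and define a continuous map $F$ with $F(K)\subset K\cap\Delta$.

Let $\gamma\in\mcC(w,s)$. Suppose that $F(\gamma)$ misses the side of $\Delta$ opposite to a vertex $p$. Then $\gamma$ is covered by the open stars of the vertices in $F^{-1}(p)$. These stars are disjoint and have diameter at most $2s$, whereas $\gamma$ is connected and has diameter $3s$. So $F(\gamma)$ meets all three sides of $\Delta$, and $\msG F(\gamma)$ is a ring by Lemma \ref{lemring}.

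This ring lies in the union of the sets $(\Psi_v\Gamma)^{-1}\gamma$ with $v\in\Omega(w,s)$ and $\Gamma\in\msG$. Lemma \ref{lemtransfer} and Proposition \ref{propring} give $\Mod_{st}(\mcC(w,s))\lesssim\Mod_t(\mcR)\lesssim\delta(t)^{-1}$.
\end{proof}

\section{Rings and curves in hollow bordered carpets}\label{sec6}

Let $K$ be bordered, with $N_0\in\{3,4\}$. We label by $k$ the polygon of level $1$ that contains $q_k$, and call it a \emph{corner}. As in \cite{CQW}, we take $\Psi_k$ to be a homothety fixing $q_k$. This loses nothing, because composing $\Psi_k$ with a symmetry does not change the cells. The corners have a common ratio, which is at most $1/2$, and less than $1/2$ if $N_0=4$. So the only vertex spoke met by the corner $\mcA_k$ is $[o,q_k]$.

Put $G=\Psi_1^{-1}\big(K_1\cap\overline{K\setminus K_1}\big)$. The hypotheses of Theorem \ref{th1}(2) are the following.\smallskip

\noindent\textbf{(H).} Every $\mcA_i$ meets $\partial\mcA$, and two distinct non-corner polygons $\mcA_i,\mcA_j$ are disjoint or intersect in a line segment.\smallskip

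\noindent\textbf{(C).} Either $N_0=4$ and $G\subset[q_2,m_2]\cup[m_3,q_4]$, or $N_0=3$ and $G=\{q_2,q_3\}$.\smallskip

\noindent In place of \textbf{(H)} we shall use only the following condition.\smallskip

\noindent\textbf{(H$'$).} Every $\mcA_i$ meets $\partial\mcA$, and no non-corner $\mcA_i$ meets a vertex spoke.\smallskip

A polygon $\mcA_i$ that meets $L_k$ is \emph{upright} if it has a side in $L_k$, called its \emph{base}. The two sides adjacent to the base are \emph{lateral}. A common endpoint of two consecutive bases is a \emph{junction}. Any other $\mcA_i$ meeting $L_k$ is an \emph{inverted} triangle. It has a vertex at a junction, and shares a segment with each of the two upright triangles there.

\begin{lemma}\label{lem61}
Conditions \textbf{(H)} and \textbf{(C)} imply \textbf{(H$'$)}, and exclude inverted triangles.
\end{lemma}
\begin{proof}
By \textbf{(C)}, the two upright neighbours of an inverted triangle are not corners. They meet in a single point, contrary to \textbf{(H)}.

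Now let $\mcA_i$ be a non-corner with base in $L_1$. If it meets a vertex spoke, then it meets $[o,q_1]$ or $[o,q_2]$, say the first. Its mirror image $\mcA_j$ in the line $oq_1$ has its base in $L_{N_0}$, so $j\ne i$. The line therefore misses the interior of $\mcA_i$. It is parallel to no side, so $\mcA_i\cap\mcA_j$ is a single point. This again contradicts \textbf{(H)}.
\end{proof}

\emph{For the rest of the paper we assume \textbf{(H$'$)} and \textbf{(C)}.} These conditions do allow inverted triangles. We include them because such carpets are discussed in \cite[Section 7.2]{CQW}. The only cost is Step 3 in the proof of Proposition \ref{propexc}.

\subsection{Verification of (R)}

\begin{lemma}\label{lemcorner}
If a continuum $\gamma\subset K$ meets $[o,q_k]$ and is not contained in $K_k$, then $\Psi_k^{-1}(\gamma\cap K_k)$ contains a crossing.
\end{lemma}
\begin{proof}
Let $k=1$ and $z\in\gamma\cap[o,q_1]$. By \textbf{(H$'$)}, $z\in K_1$. Let $\beta$ be the component of $\Psi_1^{-1}(\gamma\cap K_1)$ containing $\Psi_1^{-1}z$. It meets the line $oq_1$, and by (T3) it meets $G$. Up to reflection in that line, $\beta$ meets $[q_2,m_2]$ if $N_0=4$, and contains $q_2$ if $N_0=3$.

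So $\beta$ meets $\partial\mcA$. It meets a vertex spoke, on the diagonal $oq_1$ if $N_0=4$, and at $q_2$ if $N_0=3$. It also meets $[o,m_1]\cup[o,m_2]$, since these spokes cut the quadrilateral $om_1q_2m_2$ off from the line $oq_1$.
\end{proof}

For a function $f$ on $K$, put $D(f)=\sum_{k=1}^{N_0}\big(f(q_k)-f(q_{k+1})\big)^2$.

\begin{lemma}\label{lemD}
If $h\in C(K)$ and $D(h\circ\Psi_w)=0$ for every word $w$, then $h$ is constant.
\end{lemma}
\begin{proof}
Each $L_k$ is tiled by sides of polygons of level $n$, and $h=h(q_k)$ at all their endpoints. Letting $n\to\infty$, we see that $h$ is constant on $\partial\mcA$. In the same way it is constant on each $\partial\mcA_w$. The set $\bigcup_{|w|=n}\partial\mcA_w$ is connected and meets every cell of level $n$, so $h$ is constant.
\end{proof}

\begin{proposition}\label{propR}
$K$ satisfies \textbf{(R)}.
\end{proposition}
\begin{proof}
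A ring $Z$ meets all sides of $\mcA$. So it meets a vertex spoke, hence all of them, and it lies in no corner. By Lemma \ref{lemcorner}, $\Psi_k^{-1}Z$ contains a crossing, which meets $Z$ by Lemma \ref{lemring}. Thus consecutive sets in the sequence $Z,\Psi_kZ,\Psi_k^2Z,\dots$ intersect, and the sequence shrinks to $q_k$. If $h$ is as in \textbf{(R)}, then each $h(q_k)$ equals the value of $h$ on $Z$, so $D(h)=0$. The same applies to every $h\circ\Psi_w$, and Lemma \ref{lemD} finishes the proof.
\end{proof}

\subsection{Curves that produce no ring}

\begin{definition}
A curve $\gamma$ is \emph{$\eps$-free} if the set $\bigcup_{\rho_w\ge\eps}\msG\,\Psi_w^{-1}(\gamma\cap K_w)$ contains no ring.
\end{definition}

A curve contained in an $\eps$-free curve is $\eps$-free. If $\gamma\subset K_w$ is $\eps$-free, then $\Psi_w^{-1}\gamma$ is $\eps/\rho_w$-free.

\begin{lemma}\label{lemtwo}
An $\eps$-free curve $\gamma\subset K_w$ that meets two sides of $\mcA_w$ has diameter at most $\eps/\rho_*$.
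\end{lemma}
\begin{proof}
This is clear if $\rho_w\le\eps/\rho_*$. Otherwise all children of $w$ have ratio at least $\eps$. The curve $\Psi_w^{-1}\gamma$ meets two sides of $\mcA$, hence some spoke $[o,q_k]$. By Lemmas \ref{lemcorner} and \ref{lemring}, freeness forces $\gamma\subset K_{wk}$. Then $\gamma$ meets two sides of $\mcA_{wk}$, and we repeat the argument.
\end{proof}

\begin{proposition}\label{propexc}
If an $\eps$-free curve $\gamma$ has endpoints $x,y\in\partial\mcA$, then $|x-y|\lesssim\eps$.
\end{proposition}
\begin{proof}
We may assume that $x\ne y$ and that $\gamma$ is a simple arc. Rescaling from a smallest cell that contains $\gamma$, we may assume that $\gamma$ lies in no $K_i$. We may also assume that $\eps$ is below any given constant depending only on the maps $\Psi_i$. Call a set \emph{short} if its diameter is at most $\eps/\rho_*$.

By Lemma \ref{lemcorner}, $\gamma$ misses the vertex spokes. So it lies between two consecutive ones, say $[o,q_1]$ and $[o,q_2]$. By \textbf{(H$'$)}, every $\mcA_i$ that it meets touches $L_1$. In this proof, ``polygon'' means an $\mcA_i$ that touches $L_1$. Draw $L_1$ horizontally at the bottom, and order the polygons from left to right along it. Let $J$ be the set of points lying in at least two polygons. Looking at the lines through the lateral sides, we see the following.
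\begin{itemize}
\item[($*$)] If an upright polygon $T$ meets another polygon $P$, then $P$ contains an endpoint $p$ of the base of $T$, and $T\cap P$ lies in the lateral side of $T$ at $p$.
\end{itemize}

\noindent\textit{Step 1. The endpoints are close to junctions.} Let $x'$ be the first point of $\gamma$ in $J$. The subarc from $x$ to $x'$ lies in an upright polygon and joins its base to a lateral side. It is short by Lemma \ref{lemtwo}. So there is a junction $p$ such that $|x-p|\lesssim\eps$ and $x'$ lies in two polygons containing $p$. In the same way, the last point $y'$ of $\gamma$ in $J$ gives a junction $p'$ with $|y-p'|\lesssim\eps$.

It suffices to show that $p=p'$. Suppose that $p$ is to the left of $p'$, and take an upright polygon $T$ with base in $[p,p']$. Let $X_-$ and $X_+$ be the unions of the polygons to the left and to the right of $T$. Then $x'\in X_-$ and $y'\in X_+$.\smallskip

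\noindent\textit{Step 2. Carpets without inverted triangles.} Here $X_-\cap X_+=\emptyset$ by ($*$). So $\gamma$ has a subarc in $T$ from $T\cap X_-$ to $T\cap X_+$, and this subarc is short by Lemma \ref{lemtwo}. For small $\eps$ that is impossible, as the two sets are compact and disjoint. This completes the proof under \textbf{(H)}.\smallskip

\noindent\textit{Step 3. Carpets with inverted triangles.} Now $X_-$ and $X_+$ may touch, but by ($*$) a common point outside $T$ lies in no upright polygon. We first show that $\gamma$ does not change polygon at such a point.

Let $z\in\gamma\cap J$ lie in no upright polygon. Two inverted triangles meet in at most one point, which is a vertex of one of them. So $z$ is one of the finitely many isolated points of $J$. The subarcs from $z$ to the preceding and the following point of $\gamma\cap J$ each lie in one triangle, and neither is short. By Lemma \ref{lemtwo}, $z$ is a vertex of neither triangle, so the two triangles coincide. We count $z$ as a point of that triangle only. With this convention the sets $\gamma\cap X_\pm$ are still closed and cover $\gamma\setminus T$, and they intersect only inside $T$.

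Let $b$ be the first point of $\gamma$ in $X_+$. It comes after $x'$, because $p\notin X_+$. Let $a$ be the last point of $\gamma$ in $X_-$ up to $b$. The subarc from $a$ to $b$ lies in $T$ and meets both lateral sides. So it is short and close to the apex of $T$. For small $\eps$ this forces both $T\cap X_-$ and $T\cap X_+$ to contain the apex. Thus $T$ is flanked by two inverted triangles at least as large as $T$. They would overlap if both were larger. So one of them, $U$, is the mirror image of $T$ in a common side. We may assume that $U$ is on the left; otherwise reverse $\gamma$ and exchange left and right in the definition of $a$ and $b$.

Follow $\gamma$ backwards from $b$ until it first meets $L_1$ or the left side of $U$. This arc passes through $a$. It stays in the rhombus $T\cup U$, since it meets $X_+$ only at $b$, and the other polygons of $X_-$ touch the rhombus only on the left side of $U$. Reflect the part of the arc in $U$ into $T$. The left side of $U$ goes to the base of $T$, so we get a curve meeting all three sides of $T$. Rescaled to $\mcA$, it is a crossing. Writing $T=\mcA_i$ and $U=\mcA_j$, we conclude that $\msG\Psi_i^{-1}(\gamma\cap K_i)\cup\msG\Psi_j^{-1}(\gamma\cap K_j)$ contains a ring. This contradicts freeness.
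\end{proof}

\section{Condition \textbf{(B)} in the hollow bordered case}\label{sec7}

We need one more estimate. It says that the carpet conducts better than a segment.

\begin{lemma}\label{lem71}
$\liminf_{t\to0}t\,\delta(t)=0$.
\end{lemma}
\begin{proof}
Tile $L_k$, in order, by the sides $I_1,\dots,I_n$ of polygons of level $2$. Let $\ell_j$ be the length of $I_j$, and let $a_j$ be the increment along it of a bounded function $f$. Since $n\ge3$, the polygon with side $I_2$ has no other side in $\partial\mcA$. It has at most three other sides, so the squared increments of $f$ along them add up to at least $a_2^2/3$. By the Cauchy--Schwarz inequality,
\[\big(f(q_{k+1})-f(q_k)\big)^2\le\Big(1-\frac{\ell_2}4\Big)\Big(\sum_{j=1}^n\frac{a_j^2}{\ell_j}+\frac{a_2^2}{3\ell_2}\Big).\]
Sum over $k$. No side of a polygon is used twice, so for some $\alpha<1$ close to $1$,
\[D(f)\le\Big(1-\frac{\rho_*^2}4\Big)\sum_{|w|=2}\rho_w^{-1}D(f\circ\Psi_w)\le\sum_{|w|=2}\rho_w^{-\alpha}D(f\circ\Psi_w).\]
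It follows that $D(f)\le Ct^{-\alpha}E_t(f)$ for all $f$ and $t$. Indeed, for $t\ge\rho_*^2$ this holds with some $C$ by Lemma \ref{lemfun}(a). For smaller $t$ it follows inductively, with the same $C$, from $E_t(f)=\sum_{|w|=2}E_{t/\rho_w}(f\circ\Psi_w)$.

By Corollary \ref{corcpt}, there are $t_n\to0$ such that $h_{t_n}$ converges uniformly to a non-constant $h\in C(K)$. By Lemma \ref{lemD}, $D(h\circ\Psi_w)>0$ for some $w$. On the other hand, Lemma \ref{lemfun}(c) and \eqref{eqht} give $D(h_{t_n}\circ\Psi_w)\le C(w)t_n^{-\alpha}/\delta(t_n)$. So $t_n^\alpha\delta(t_n)$ is bounded, and $t_n\delta(t_n)\to0$.
\end{proof}

\begin{theorem}\label{thmbordered}
A bordered carpet with \textbf{(H$'$)} and \textbf{(C)} satisfies \textbf{(B)}.
\end{theorem}
\begin{proof}
Let $0<t\le\eps<1$. Fix $s$ and $w\in\Lambda_s$, and put $\Omega=\Omega(w,s)$. Split $\mcC(w,s)$ into two families. A curve belongs to $\mcC_1$ if, for some $v\in\Omega$, it has a subcurve in $K_v$ whose endpoints lie on $\partial\mcA_v$ at distance at least $\eps s$. The remaining curves form $\mcC_2$.

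By Proposition \ref{propexc}, the image of such a subcurve under $\Psi_v^{-1}$ is not $c\eps$-free, where $c>0$ is a constant. So for $\gamma\in\mcC_1$, the union of the sets $(\Psi_{vu}\Gamma)^{-1}\gamma$ over $v\in\Omega$, $\rho_u\ge c\eps$ and $\Gamma\in\msG$ contains a ring. By Lemma \ref{lemtransfer} and Propositions \ref{propring} and \ref{propR},
\[\Mod_{st}(\mcC_1)\le C(\eps)/\delta(t).\]

Let $\gamma\in\mcC_2$ and $\Sigma=\bigcup_{v\in\Omega}\partial\mcA_v$. While $\gamma$ is off $\Sigma$, it stays in the interior of one polygon $\mcA_v$, whose diameter is at most $s$. Since $\diam\gamma=3s$, there are $z,z'\in\gamma\cap\Sigma$ with $|z-z'|\ge s$. Consecutive visits to $\Sigma$ are less than $\eps s$ apart. So the distances from $z$ to the points of $\gamma\cap\Sigma$ leave no gap of length $\eps s$ in $[0,s]$. Hence $\gamma\cap\Sigma$ meets at least $1/(2\eps)$ cells of $\Lambda_{\eps s}$.

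The set $\Sigma$ is a union of boundedly many segments of length at most $s$. By \textbf{(P)}, it meets $\lesssim1/\eps$ cells of $\Lambda_{\eps s}$ in all. Giving these cells the weight $2\eps$ shows that $\Mod_{\eps s}(\mcC_2)\lesssim\eps$. By Lemma \ref{lemsub},
\[\Mod_{st}(\mcC_2)\lesssim\eps M(t/\eps).\]

Add the two bounds and take the supremum over $s$ and $w$. Then multiply by $\delta(t)$, and use $\delta(t)\lesssim\delta(\eps)\delta(t/\eps)$. For $B(t)=M(t)\delta(t)$ we obtain
\begin{equation}\label{eqrec}
B(t)\le C(\eps)+C_0\,\eps\delta(\eps)\,B(t/\eps),\qquad 0<t\le\eps,
\end{equation}
where $C_0$ does not depend on $\eps$. By Lemma \ref{lem71}, we can fix $\eps$ with $C_0\eps\delta(\eps)\le1/2$. Since $B$ is bounded on $[\eps,1]$, iterating \eqref{eqrec} shows that it is bounded on $(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Condition \textbf{(B)} holds in case (1) by Theorem \ref{thmperfect}, and in case (2) by Lemma \ref{lem61} and Theorem \ref{thmbordered}. Now apply Theorem \ref{thmB}.
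\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} R. Anttila and S. Eriksson-Bique, \emph{The combinatorial Loewner property and super-multiplicativity inequalities for symmetric self-similar metric spaces}, arXiv:2408.15692.

\bibitem{BB} M. T. Barlow and R. F. Bass, \emph{The construction of Brownian motion on the Sierpi\'nski carpet}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{25} (1989), 225--257.

\bibitem{BK} M. Bourdon and B. Kleiner, \emph{Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups}, Groups Geom. Dyn. \textbf{7} (2013), 39--107.

\bibitem{CQ1} S. Cao and H. Qiu, \emph{Dirichlet forms on unconstrained Sierpinski carpets}, arXiv:2104.01529.

\bibitem{CQ2} S. Cao and H. Qiu, \emph{A Sierpinski carpet like fractal without standard self-similar energy}, arXiv:2109.12760.

\bibitem{CQW} S. Cao, H. Qiu and Y. Wang, \emph{Self-similar Dirichlet forms on polygon carpets}, arXiv:2206.00040.

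\bibitem{CQW2} S. Cao, H. Qiu and Y. Wang, \emph{Self-similar Dirichlet form on pillow-type carpets--a short analytic construction}, arXiv:2601.10750.

\bibitem{KS} N. Kajino and R. Shimizu, \emph{Korevaar--Schoen $p$-energy forms and associated $p$-energy measures on fractals}, arXiv:2404.13435.

\bibitem{K1} J. Kigami, \emph{Analysis on Fractals}, Cambridge Tracts in Math. \textbf{143}, Cambridge University Press, 2001.

\bibitem{K2} J. Kigami, \emph{Conductive Homogeneity of Compact Metric Spaces and Construction of $p$-Energy}, Mem. Eur. Math. Soc. \textbf{5}, 2023.

\bibitem{KO} J. Kigami and Y. Ota, \emph{Conductive homogeneity of locally symmetric polygon-based self-similar sets}, preprint.

\bibitem{KZ} S. Kusuoka and X. Y. Zhou, \emph{Dirichlet forms on fractals: Poincar\'e constant and resistance}, Probab. Theory Related Fields \textbf{93} (1992), 169--196.

\bibitem{M} M. Murugan, \emph{Poincar\'e inequalities on generalized Sierpi\'nski carpets}, arXiv:2612.16067.

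\bibitem{MS} M. Murugan and R. Shimizu, \emph{First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet}, arXiv:2308.06232.

\bibitem{N} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\end{thebibliography}
\end{document}
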